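\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Open problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Oort's problem and supersingular curves without automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every prime $p$, at least $c_pB/(\log B)^{7/8}$ of the integers up to $B$ are genera of supersingular curves over $\F_p$ with trivial geometric automorphism group. This answers a question of Oort for these genera. The curves are quotients of Fermat curves, and the main step is a criterion for the absence of automorphisms that does not depend on the characteristic. We also show that, for every $p$ and infinitely many $g$, the supersingular locus of $\cM_g$ has a component of dimension $\gg_p(\log g)^2$ whose generic automorphism group is trivial.
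\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A smooth projective curve over $k$ is \textit{supersingular} if its Jacobian is isogenous to a product of supersingular elliptic curves. We write $\cM_g^{ss}$ for the locus of such curves in the moduli space $\cM_g$ of smooth curves of genus $g$. Automorphism groups are always taken over an algebraically closed field.

In \cite[Problem 4]{emo}, Oort conjectured that a generic principally polarized supersingular abelian variety has no automorphisms besides $\pm1$. This is now a theorem of Viehmann \cite{vie}, with the three exceptions $p=2$ and $g\in\{2,3,4\}$; see also \cite{ky}. Oort raised the corresponding question for curves as well, and it does not follow from the conjecture.

\begin{prob}\label{prob:oort}
Let $g\geq3$, and let $p$ be a prime for which $\cM_g^{ss}$ is non-empty. Does $\cM_g^{ss}$ contain a curve with trivial automorphism group?
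\end{prob}

For odd $p$, the answer is positive when $g=3$ by \cite{kyy} and when $g=4$ by \cite{dra}. The proof of Dragutinovi\'c in \cite{dra} compares the dimension of $\cM_4^{ss}$ with those of the loci of supersingular curves with automorphisms. For $g\geq9$ the expected dimension of $\cM_g^{ss}$ is negative, and the standard examples of supersingular curves owe their supersingularity to a large automorphism group. Recently, Bartoli, Borges, Timpanella, and Zini \cite{bbtz} found maximal, hence supersingular, curves of unbounded genus with trivial automorphism group in every odd characteristic. Their curves are quotients of Artin-Schreier curves defined by additive polynomials. For fixed $p$, the genera of such curves are given by a few powers of $p$ and form a very thin set. Our main result reaches all genera up to a logarithmic factor, in every characteristic.

\begin{thm}\label{thm:count}
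For every prime $p$ there is a constant $c_p>0$ with the following property. For all sufficiently large $B$, there are at least
$$c_p\,\frac{B}{(\log B)^{7/8}}$$
integers $g\leq B$ for which some supersingular curve of genus $g$ over $\F_p$ has trivial automorphism group.
\end{thm}

We do not settle Open problem \ref{prob:oort} in general: the set of genera that we obtain still has density zero. The curves are explicit. Call a pair of integers $m>n\geq1$ \textit{admissible} if $\gcd(m,n)=1$, $m\not\equiv n \bmod 3$, and
\begin{equation}\label{eqn:generic}
|im+jn|\geq600\quad\text{for all }(i,j)\in\Z^2-\{(0,0)\}\text{ with }|i|,|j|\leq12.
\end{equation}
Condition \eqref{eqn:generic} only removes the pairs lying on finitely many lines. For instance, $(13n+1,n)$ is admissible for all $n\geq612$. Put $N=m^2+mn+n^2$. In Section \ref{sec:fermat}, we define a curve $C_{m,n}$ over the prime field as the quotient of the Fermat curve of degree $N$ by a group of order $3N$.

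\begin{thm}\label{thm:rigid}
Let $(m,n)$ be admissible. In every characteristic not dividing $N$, the curve $C_{m,n}$ has genus $(N-1)/6$ and trivial automorphism group. It is supersingular in characteristic $p$ whenever $N$ divides $p^e+1$ for some $e\geq1$.
\end{thm}

Quotients of this kind are not new. They occur among the quotients of the Hermitian curve studied by Cossidente, Korchm\'aros, and Torres \cite{ckt}, and among the curves with complex multiplication of Carocca, Lange, and Rodr\'iguez \cite{clr}. Over $\mathbb C$ and for prime $N\geq19$, Tafazolian \cite{taf} proved that they have trivial automorphism group. By reduction, his result extends to all characteristics outside a finite set depending on $N$, which gives no information when $p$ is fixed and $N$ grows. New automorphisms do appear in characteristic $p$ for some pairs $(m,n)$; see Remark \ref{rem:exceptions}. The point of Theorem \ref{thm:rigid} is that a single condition rules them out in all characteristics at once, including $2$ and $3$.

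The proof of Theorem \ref{thm:rigid} uses a point $P\in C_{m,n}$ at which $m$ and $m+n$ are pole orders of functions regular elsewhere. We show that two such pole orders at any other point must satisfy an approximate linear relation with small coefficients. This is excluded by \eqref{eqn:generic}, so every automorphism fixes $P$. A cubic relation between three functions with a pole at $P$ then forces the automorphism to be trivial.

The curves $C_{m,n}$ have no moduli. Our last result concerns generic automorphism groups of components of $\cM_g^{ss}$, the subject of \cite{dra}, in large genus.

\begin{thm}\label{thm:families}
Let $s=p$ if $p$ is odd and $s=4$ if $p=2$. For infinitely many $g$, the locus $\cM_g^{ss}$ in characteristic $p$ has a component of dimension at least $(\log_s g)^2/25$ whose generic automorphism group is trivial.
\end{thm}

This is the order of growth attained by the fiber products of van der Geer and van der Vlugt \cite{gv95}, all of which have non-trivial automorphisms. Section \ref{sec:ss} collects the results on supersingular curves that we need. We prove Theorems \ref{thm:rigid} and \ref{thm:count} in Section \ref{sec:proof}, and Theorem \ref{thm:families} in Section \ref{sec:families}.

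\section{Supersingular curves in characteristic $p>0$}\label{sec:ss}

If $C'\to C$ is a non-constant morphism of smooth projective curves, then the Jacobian of $C$ is an isogeny factor of that of $C'$. Hence $C$ is supersingular if $C'$ is. We apply this to two classical sources of supersingular curves.

\begin{lem}[\cite{sk}]\label{lem:fermat}
If $N$ divides $p^e+1$ for some $e\geq1$, then the Fermat curve of degree $N$ is supersingular in characteristic $p$.
\end{lem}

\begin{lem}[{\cite[Theorems 9.4 and 13.7]{gv92}}]\label{lem:gv}
If $R\in\overline{\F}_p[x]$ is an additive polynomial of degree greater than $1$, then the curve $z^p-z=xR(x)$ is supersingular.
\end{lem}

Call a polynomial \textit{reduced} if all exponents occurring in it are prime to $p$. Distinct reduced polynomials define distinct classes in $k(x)/\{z^p-z : z\in k(x)\}$. The next lemma combines Artin-Schreier theory with the isogeny relation of \cite[Theorem B]{kr}; see also \cite{gv95}.

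\begin{lem}\label{lem:as}
Let $V\subseteq k[x]$ be a finite additive group of reduced polynomials, and let $Y_V$ be the smooth projective curve whose function field is the compositum of the extensions $z^p-z=f$ of $k(x)$ for $f\in V$. Then $Y_V\to\P^1$ is an elementary abelian cover of degree $|V|$, totally ramified at $\infty$ and unramified elsewhere, and this cover determines $V$. The Jacobian of $Y_V$ is isogenous to the product of the Jacobians of the curves $z^p-z=f$ for $f\in(V-\{0\})/\F_p^*$. In particular,
$$g(Y_V)=\sum_{f\in V-\{0\}}\frac{\deg f-1}{2}.$$
\end{lem}

\section{Quotients of Fermat curves and their functions}\label{sec:fermat}

Fix an admissible pair $(m,n)$. In this section, $k$ is any algebraically closed field whose characteristic does not divide $N=m^2+mn+n^2$. We have $N\equiv1\bmod6$. Since $m,n\geq600$, we also have
\begin{equation}\label{eqn:sizes}
24(m+n)\leq\tfrac34(m+n)^2\leq N.
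\end{equation}

Let $F\subseteq\P^2$ be the Fermat curve $\xi_1^N+\xi_2^N+\xi_3^N=0$, and let $T\subseteq\P^2$ be the torus $\xi_1\xi_2\xi_3\neq0$. The characters of $T$ are the monomials $\xi^\mu$ with $\mu$ in $\Lambda=\{\mu\in\Z^3:\mu_1+\mu_2+\mu_3=0\}$. Put
$$x=\xi^{(m,\,n,\,-m-n)},\qquad y=\xi^{(-m-n,\,m,\,n)},\qquad z=\xi^{(n,\,-m-n,\,m)},$$
so that $xyz=1$. The exponents of $x$, $y$, and $z$ span a sublattice $M\subseteq\Lambda$ of index $N$. If $\xi^\mu=x^iy^j$, then
\begin{equation}\label{eqn:norm}
\mu_1^2+\mu_2^2+\mu_3^2=2N(i^2-ij+j^2).
\end{equation}

Let $G\subseteq T$ be the subgroup defined by $x=y=1$. It has order $N$, and $\xi^\mu$ is trivial on $G$ if and only if $\mu\in M$. Being contained in $T[N]$, the group $G$ acts on $F$. The cyclic permutation $\rho$ of the coordinates $\xi_i$ permutes $x,y,z$ cyclically, so it normalizes $G$. We set
$$\Gamma=G\rtimes\langle\rho\rangle,\qquad C=C_{m,n}=F/\Gamma.$$
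The subgroup $\Gamma\subseteq\Aut(F)$ is Galois-stable, so $C$ is defined over the prime field.

\subsection{The genus}

\begin{lem}\label{lem:genus}
The group $\Gamma$ acts simply transitively on $F-T$, and $C$ has genus $(N-1)/6$.
\end{lem}

\begin{proof}
The group $G$ acts freely on $T$. An element of $T$ that fixes a point of $F$ on the line $\xi_1=0$ has the form $(\zeta:1:1)$. It lies in $G$ only if $\zeta^m=\zeta^n=1$, that is, if $\zeta=1$. By symmetry, $G$ acts freely on $F$. Each coordinate line contains $N$ points of $F$, and $\rho$ permutes the three lines. This proves the first claim.

As $F\to X=F/G$ is \'etale of degree $N$, we have $2g(X)-2=N-3$. The quotient $L=F/T[N]$ is a line, on which $\rho$ acts non-trivially. The map $X\to L$ is $\rho$-equivariant and Galois with group $A=T[N]/G$. It is branched only at three points, which $\rho$ permutes cyclically. On $T$ we have $1+\rho+\rho^2=0$, hence $(1-\rho)(1-\rho^2)=3$. Since $3\nmid N$, the map $1-\rho$ is bijective on $A$. Therefore exactly one fixed point of $\rho$ on $X$ lies over each fixed point on $L$, and $X\to L$ is \'etale there. It follows that the differents of $X\to C$ and of $L\to L/\langle\rho\rangle$ have the same degree, in characteristic $3$ as well. The latter degree is $4$ by the Riemann-Hurwitz formula. Thus $N-3=3(2g(C)-2)+4$.
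\end{proof}

We call the image $P\in C$ of $F-T$ the \textit{cusp} of $C$. The map $F\to C$ is unramified over $P$.

\subsection{Functions with a pole at the cusp}

For $\mu\in M$, let $w(\mu)=\max_i(-\mu_i)$. Let $R_d$ be the space of $\rho$-invariant Laurent polynomials in $k[M]=k[x,y,z]/(xyz-1)$ all of whose monomials $\xi^\mu$ satisfy $w(\mu)\leq d$. It has a basis of orbit sums of monomials, and $R_dR_{d'}\subseteq R_{d+d'}$. We will use the orbit sums
$$a=\frac1x+\frac1y+\frac1z,\qquad b=x+y+z,\qquad c=\frac xy+\frac yz+\frac zx.$$

\begin{lem}\label{lem:rr}
\begin{enumerate}
\item If $0\leq3d<N$, then restriction to $F$ is an isomorphism $R_d\to H^0(C,\mathcal O(dP))$.
\item The functions $a$, $b$, and $c$ have poles of order $m$, $m+n$, and $m+2n$ at $P$.
\item We have $R_m=\langle1,a\rangle$ and $R_{m+n}=\langle1,a,b\rangle$. The space $R_{m+2n}$ is spanned by $1,a,b,c$, together with $a^2$ if $m<2n$.
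\end{enumerate}
\end{lem}

\begin{proof}
The pullback of $P$ to $F$ is the divisor of $\xi_1\xi_2\xi_3$. When $3d<N$, the forms of degree $3d$ restrict isomorphically onto $H^0(F,\mathcal O(3d))$. Dividing by $(\xi_1\xi_2\xi_3)^d$ and taking $\Gamma$-invariants gives (1).

Suppose that $\xi^\mu=x^iy^j$ and $w(\mu)\leq m+2n$. Three numbers that are at least $-w$ and have sum zero have squares adding up to at most $6w^2$. As $m>n$, we have $(m+2n)^2<3N$, so \eqref{eqn:norm} gives $i^2-ij+j^2<9$. The possible non-zero values are $1$, $3$, $4$, and $7$. Up to inversion and the action of $\rho$, the corresponding monomials are the following.
$$\begin{array}{c|c|c|c}
\xi^\mu&\mu&w(\mu)&w(-\mu)\\ \hline
x&(m,\ n,\ -m-n)&m+n&m\\
x/y&(2m+n,\ n-m,\ -m-2n)&m+2n&2m+n\\
x^2&(2m,\ 2n,\ -2m-2n)&2m+2n&2m\\
x^2/y&(3m+n,\ 2n-m,\ -2m-3n)&2m+3n&3m+n\\
x^2/z&(2m-n,\ m+3n,\ -3m-2n)&3m+2n&\geq m+3n
\end{array}$$
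The orbit sum of $x^{-2}$ is $a^2-2b$, and $m\neq2n$ by \eqref{eqn:generic}. This proves (3). At a point of $F-T$, the orders of the three monomials in the orbit of $\xi^\mu$ are the three entries of $\mu$. For $x^{-1}$, $x$, and $x/y$, the smallest entry occurs only once, which proves (2).
\end{proof}

Let $\bar c=y/x+z/y+x/z$. Expanding the products gives $c+\bar c=ab-3$ and $c\bar c=3+(x^3+y^3+z^3)+(x^{-3}+y^{-3}+z^{-3})$. Hence, in $k[M]$,
\begin{equation}\label{eqn:cubic}
c^2-uc+v=0,\qquad\text{where }u=ab-3\text{ and }v=a^3+b^3-6ab+9.
\end{equation}
The ring $k[M]$ is finite over $k[a,b]$, so $a$ and $b$ are algebraically independent in it. Interchanging $x$ and $y$ fixes $a$ and $b$ but not $c$, so $1$ and $c$ are linearly independent over $k[a,b]$.

\subsection{Functions with a pole away from the cusp}

We start with a version of Max Noether's classical description of pencils of small degree on a smooth plane curve; compare \cite{har}.

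\begin{lem}\label{lem:noether}
Let $\varphi$ be a $G$-invariant rational function on $F$ of degree $e$, with $0<e\leq N^2/8$. Then $\varphi=f/h$ for forms $f$ and $h$ of the same degree $\delta\leq2e/N$ whose divisors in $\P^2$ are $G$-stable.
\end{lem}

\begin{proof}
Let $\delta_0=\lfloor\sqrt{2e}\rfloor\leq N/2$. The forms of degree $\delta_0$ restrict isomorphically onto $H^0(F,\mathcal O(\delta_0))$, a space of dimension greater than $e$. So some non-zero form $h$ of this degree vanishes on the polar divisor of $\varphi$, and $\varphi h$ is the restriction of a form $f$. After cancelling common factors, $f$ and $h$ are coprime of degree $\delta\leq N/2$.

For $Q\in F$, the number $\min(\ord_Qf,\ord_Qh)$, with orders taken on the smooth curve $F$, is at most the intersection multiplicity of $f$ and $h$ at $Q$. B\'ezout's theorem therefore gives
$$e=N\delta-\sum_{Q\in F}\min(\ord_Qf,\ord_Qh)\geq N\delta-\delta^2\geq N\delta/2.$$
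Thus $\delta\leq2e/N\leq N/4$. For $\tau\in G$, represented by a diagonal matrix, the form $f\cdot\tau^*h-h\cdot\tau^*f$ vanishes on $F$ and has degree less than $N$. It is therefore zero. As $f$ and $h$ are coprime, $\tau^*f$ and $\tau^*h$ are scalar multiples of $f$ and $h$.
\end{proof}

By a \textit{$G$-prime} we mean the reduced divisor in $\P^2$ supported on the $G$-orbit of an irreducible curve other than a coordinate line. Every $G$-stable effective divisor is a sum of coordinate lines and $G$-primes. For $Q\in F$ and an effective divisor $D$ not containing $F$, we write $\ord_QD$ for the order at $Q$ of the restriction of its equation to $F$.

\begin{lem}\label{lem:primes}
\begin{enumerate}
\item Every $G$-prime has degree at least $m+n$.
\item If $D\neq D'$ are $G$-primes of degree less than $N$ and $Q\in F\cap T$, then
$$\min(\ord_QD,\ord_QD')\leq\deg D\cdot\deg D'/N.$$
\end{enumerate}
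\end{lem}

\begin{proof}
The equation of a $G$-prime $D$ is semi-invariant under $G$ and contains at least two monomials. Their ratio is $\xi^\mu=x^iy^j$ for some non-zero $\mu\in M$, and $\deg D\geq\max_l|\mu_l|$. If $i^2-ij+j^2=1$, this maximum is $m+n$. Otherwise $i^2-ij+j^2\geq3$, and \eqref{eqn:norm} shows that the maximum is at least $\sqrt{2N}>m+n$. This proves (1).

The divisors $D$ and $D'$ have no common component. At each of the $N$ points of the orbit $GQ$, their intersection multiplicity is at least $\min(\ord_QD,\ord_QD')$. Now (2) follows from B\'ezout's theorem.
\end{proof}

\begin{prop}\label{prop:cusp}
The cusp is the only point $P'\in C$ for which both $mP'$ and $(m+n)P'$ are polar divisors of rational functions on $C$.
\end{prop}

\begin{proof}
The cusp has this property by Lemma \ref{lem:rr}. Suppose that $P'\neq P$ has it too, and let $\varphi_1$ and $\varphi_2$ be the pullbacks to $F$ of the two functions. Choose $Q\in F$ over $P'$, with ramification index $\varepsilon\geq1$. Then $Q\in T$, and $\varphi_1$ and $\varphi_2$ have poles of order $\varepsilon m$ and $\varepsilon(m+n)$ at $Q$.

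Both functions have degree at most $3N(m+n)$, which is at most $N^2/8$ by \eqref{eqn:sizes}. By Lemma \ref{lem:noether}, we can write $\varphi_l=f_l/h_l$, where all four forms have degree at most $6(m+n)$ and $G$-stable divisors. Among the $G$-primes occurring in these divisors, choose $D_0$ for which $\kappa=\ord_QD_0$ is largest. For any other $G$-prime $D$ that occurs, Lemma \ref{lem:primes}(2) gives $\ord_QD\leq\deg D\cdot\deg D_0/N$. By Lemma \ref{lem:primes}(1), $D_0$ occurs at most $6$ times in each divisor. The coordinate lines do not pass through $Q$. Hence each of the four forms has order $i\kappa+r$ at $Q$, for some integers $i$ and $r$ with
$$0\leq i\leq6,\qquad0\leq r\leq36(m+n)^2/N\leq48.$$
Taking differences, we obtain
$$\varepsilon m=i_1\kappa+r_1,\qquad\varepsilon(m+n)=i_2\kappa+r_2,\qquad|i_l|\leq6,\quad|r_l|\leq48.$$
Here $i_1\neq0$ because $m>48$. Eliminating $\kappa$ gives
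$$\varepsilon\,|(i_2-i_1)m-i_1n|=|i_2r_1-i_1r_2|\leq576,$$
which contradicts \eqref{eqn:generic}.
\end{proof}

\section{Proofs of Theorems \ref{thm:rigid} and \ref{thm:count}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The genus is given by Lemma \ref{lem:genus}, and the claim about supersingularity follows from Lemma \ref{lem:fermat}. Let $\sigma\in\Aut(C)$. By Proposition \ref{prop:cusp}, it fixes $P$. So there is a $\theta\in k^*$ such that $\sigma^*$ multiplies the leading coefficient of any function with a pole of order $d$ at $P$ by $\theta^d$. By Lemma \ref{lem:rr}, the functions $\sigma^*a$, $\sigma^*b$, and $\sigma^*c$ are the restrictions of elements
$$a'=\alpha a+\alpha_0\in R_m,\qquad b'=\beta b+\beta_1a+\beta_0\in R_{m+n},\qquad c'=\gamma c+r\in R_{m+2n},$$
where $r=\gamma_3a^2+\gamma_2b+\gamma_1a+\gamma_0$ and $(\alpha,\beta,\gamma)=(\theta^m,\theta^{m+n},\theta^{m+2n})$.

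Put $u'=a'b'-3$ and $v'=a'^3+b'^3-6a'b'+9$. The element $c'^2-u'c'+v'$ lies in $R_{3(m+n)}$ and vanishes on $C$ by \eqref{eqn:cubic}. As $9(m+n)<N$, it is zero in $k[M]$ by Lemma \ref{lem:rr}(1). We substitute $c^2=uc-v$ and compare the coefficients of $c$ and $1$. This gives two identities in the polynomial ring $k[a,b]$:
\begin{align}
u'&=\gamma u+2r,\label{eqn:u}\\
v'&=\gamma^2v+\gamma ur+r^2.\label{eqn:v}
\end{align}
We now compare coefficients in the following order.
\begin{itemize}
\item The coefficient of $a^4$ in \eqref{eqn:v} gives $\gamma_3=0$.
\item The coefficients of $a^2$ and $ab$ in \eqref{eqn:u} give $\beta_1=0$ and $\alpha\beta=\gamma$.
\item The terms of degree $3$ in \eqref{eqn:v} give $\gamma_1=\gamma_2=0$ and $\alpha^3=\beta^3=\gamma^2$.
\item The coefficients of $a$ and $b$ in \eqref{eqn:u} give $\beta_0=\alpha_0=0$.
\end{itemize}
None of these steps divides by $2$ or $3$. The equalities $\alpha\beta=\gamma$ and $\alpha^3=\beta^3$ say that $\theta^{m-n}=\theta^{3n}=1$. Since $\gcd(m-n,3n)=1$, we get $\theta=1$, so $\sigma$ fixes $a$ and $b$. These functions have coprime degrees $m$ and $m+n$, so they generate $k(C)$. Hence $\sigma$ is the identity.
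\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\mathcal P$ be the set of primes $\ell\equiv7\bmod12$ modulo which $p$ is a quadratic non-residue. By quadratic reciprocity, $\mathcal P$ consists of the primes in certain reduced residue classes modulo $24p$. Its density $\eta$ is $1/8$ if $p\neq3$ and $1/4$ if $p=3$. Let $\mathcal N$ be the set of integers $N>1$ all of whose prime factors lie in $\mathcal P$. By a theorem of Landau \cite{lan}, the number of $N\in\mathcal N$ with $N\leq6B+1$ is asymptotic to a positive constant times $B/(\log B)^{1-\eta}$.

Let $N=\prod\ell^{k_\ell}\in\mathcal N$. Each group $(\Z/\ell^{k_\ell}\Z)^*$ is cyclic of order $2e_\ell$ with $e_\ell$ odd, and $p$ is not a square in it. Therefore $p^{e_\ell}\equiv-1\bmod\ell^{k_\ell}$, and $N$ divides $p^e+1$ for $e=\prod e_\ell$.

Every $\ell\in\mathcal P$ splits as $\pi_\ell\bar\pi_\ell$ in $\Z[\omega]$, where $\omega$ is a primitive cube root of unity. The element $\prod\pi_\ell^{k_\ell}$ has norm $N$ and is divisible by no rational prime. Up to a unit, it equals $m-n\omega$ with coprime $m,n\geq0$. So $N=m^2+mn+n^2$. Since $N>1$ and $3\nmid N$, we have $m,n\geq1$ and $m\not\equiv n\bmod3$. By symmetry, we may assume that $m>n$.

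The pairs that violate \eqref{eqn:generic} lie on a fixed finite set of lines, so only $O(\sqrt B)$ of them have $m^2+mn+n^2\leq6B+1$. For every other $N\in\mathcal N$ with $N\leq6B+1$, Theorem \ref{thm:rigid} provides a supersingular curve over $\F_p$ of genus $(N-1)/6\leq B$ with trivial automorphism group.
\end{proof}

\begin{rem}\label{rem:exceptions}
We have not optimized the constants in \eqref{eqn:generic}, but some condition is needed. The definition of $C_{m,n}$ and Lemma \ref{lem:genus} do not use \eqref{eqn:generic}. For $(m,n)=(3,2)$ we have $N=19$, which divides $2^9+1$. So $C_{3,2}$ is a supersingular curve of genus $3$ in characteristic $2$. By \cite{kyy} and specialization, its polarized Jacobian has at least $8$ automorphisms. Torelli's theorem then shows that $\Aut(C_{3,2})$ is non-trivial in characteristic $2$.
\end{rem}

\section{Families of supersingular curves without automorphisms}\label{sec:families}

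In this section, $k=\overline{\F}_p$ and $s\geq3$ is as in Theorem \ref{thm:families}. We combine two known ideas: the fiber products of \cite{gv95}, and the passage to a quotient by scalars used in \cite{bbtz}. For $i\geq0$, let
$$d_i=\frac{s^{2i+1}+1}{s+1}=1+(s-1)(s+s^3+\cdots+s^{2i-1}),$$
so that $d_i\equiv1\bmod s(s-1)$. Fix $h\geq1$. For an $h\times h$ matrix $A=(a_{ij})$ over $k$, put
$$f_j=x+\sum_{i=1}^ha_{ij}x^{d_i}+x^{d_{h+j}},\qquad j=1,\ldots,h,$$
and let $V_A$ be the $\F_s$-span of $f_1,\ldots,f_h$. It consists of reduced polynomials. An element of $V_A$ is determined by its coefficients of $x^{d_{h+1}},\ldots,x^{d_{2h}}$, so $V_A$ determines $A$.

Let $W\subseteq V_A$ be an $\F_s$-subspace. The curve $Y_W$ of Lemma \ref{lem:as} is given by the equations $y_f^s-y_f=f(x)$, where $f$ runs through an $\F_s$-basis of $W$. We have $f(\zeta x)=\zeta f(x)$ for $\zeta\in\F_s^*$, so $\F_s^*$ acts on $Y_W$ by multiplying all coordinates by $\zeta$. Put $Z_W=Y_W/\F_s^*$ and $Z_A=Z_{V_A}$. Every $\zeta\neq1$ fixes exactly two points, the origin and the point at infinity. The Riemann-Hurwitz formula and Lemma \ref{lem:as} give
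\begin{equation}\label{eqn:genusW}
g(Z_W)=\frac{g(Y_W)}{s-1}=\frac1{s-1}\sum_{f\in W-\{0\}}\frac{\deg f-1}2.
\end{equation}

\begin{lem}\label{lem:family}
The curve $Z_A$ is supersingular of genus $g_h=\frac12\sum_{j=1}^hs^{j-1}(d_{h+j}-1)$, and $g_h\leq s^{5h}$.
\end{lem}

\begin{proof}
For $f\in V_A-\{0\}$, we have $f(x^{s+1})=xR(x)$ with $R$ additive. So the curve $z^p-z=f(x)$ is covered by a curve as in Lemma \ref{lem:gv}. By Lemma \ref{lem:as}, $Y_{V_A}$ is supersingular, and hence so is $Z_A$. The space $V_A$ has $(s-1)s^{j-1}$ elements of degree $d_{h+j}$, and $d_{2h}\leq s^{4h}$. The remaining claims follow from \eqref{eqn:genusW}.
\end{proof}

\begin{prop}\label{prop:iso}
If $\sigma:Z_A\to Z_{A'}$ is an isomorphism, then $A=A'$ and $\sigma$ is the identity.
\end{prop}

\begin{proof}
Let $t=x^{s-1}$. The extension $k(Y_{V_A})/k(t)$ is Galois with group $H=\F_s^h\rtimes\F_s^*$. Since $s\geq3$, the subgroup $\F_s^*$ is its own normalizer, and it contains no non-trivial normal subgroup of $H$. Thus $k(Z_A)/k(t)$ has degree $s^h$, has no non-trivial automorphisms, and has Galois closure $k(Y_{V_A})$. The subgroups of $H$ containing $\F_s^*$ are the groups $U\rtimes\F_s^*$ with $U$ an $\F_s$-subspace. Hence the fields between $k(t)$ and $k(Z_A)$ are the fields $k(Z_W)$.

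In particular, $k(t,\sigma^*t)=k(Z_W)$ for some $W$. This field is generated by two functions of degree at most $s^h$, so its genus is at most $(s^h-1)^2$ by Riemann's inequality \cite[Corollary 3.11.4]{sti}. If $W\neq0$, then \eqref{eqn:genusW} gives $g(Z_W)\geq(d_{h+1}-1)/2\geq3s^{2h}$. Therefore $W=0$, and $\sigma^*t$ is a fractional linear transformation of $t$.

On both curves, the map $t$ is branched exactly at $0$ and $\infty$. The fiber over $\infty$ has one point, while the fiber over $0$ has $1+(s^h-1)/(s-1)$ points. Hence $\sigma^*t=\lambda t$ for some $\lambda\in k^*$. Now $\sigma$ lifts to the Galois closures, and the lift sends $x$ to $\gamma x$ with $\gamma^{s-1}=\lambda$. By Lemma \ref{lem:as},
$$\{f(\gamma x):f\in V_{A'}\}=V_A.$$
Comparing the non-zero elements of smallest degree, we find $f_1'(\gamma x)=\zeta f_1(x)$ for some $\zeta\in\F_s^*$, where $f_1'$ is the first polynomial attached to $A'$. The linear terms give $\gamma=\zeta$. It follows that $V_{A'}=V_A$ and $\lambda=1$. So $A=A'$, and $\sigma$ is an automorphism of $k(Z_A)/k(t)$, hence the identity.
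\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
The curves $Z_A$ form a smooth projective family over a finite purely inseparable cover of a dense open subset of the space of $h\times h$ matrices. By Lemma \ref{lem:family} and Proposition \ref{prop:iso}, its image in $\cM_{g_h}$ is an irreducible subset of $\cM_{g_h}^{ss}$ of dimension $h^2\geq(\log_sg_h)^2/25$, and it consists of curves with trivial automorphism group. Such curves form an open subset of $\cM_{g_h}$. Therefore any component of $\cM_{g_h}^{ss}$ that contains this image has trivial generic automorphism group. Finally, $g_h\to\infty$ as $h\to\infty$.
\end{proof}

\end{document}
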